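\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,graphicx}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}
\usepackage[font=small]{caption}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\alg}[1]{\textsf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\avg}{\frac1n\sum_{i=1}^n}
\DeclareMathOperator{\prog}{prog}
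\allowdisplaybreaks

\title{ESpin: Optimal Distributed Optimization with Compression\\ and Rotated Error Compensation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Contractive compressors reduce the communication in distributed training, and error compensation keeps training convergent despite their bias. With stochastic gradients and heterogeneous data, the best known guarantees still exceed the known lower bounds. \alg{EControl} and its successors pay an additional noise term, while \alg{NEOLITHIC} needs bounded heterogeneity, repeated communication and extra logarithmic factors. We propose \alg{ESpin}, a single-loop method in which every client uses one stochastic gradient and one compressed vector per iteration, and rotates this vector at random before compressing it. Under the assumptions of \alg{EControl}, the additional term disappears. With an accelerated server, the method attains the lower bounds up to absolute constants for strongly convex and convex problems, as the basic method does for nonconvex ones. This holds for every contractive compressor and arbitrary heterogeneity. We also show that the usual design cannot achieve this: methods that only form linear combinations of gradients and messages can be slower by a factor of $\log n$ with $n$ clients. We determine their exact complexity for convex and nonconvex problems.
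\end{abstract}

\section{Introduction}

Large models are trained on many machines, each holding its own share of the data, and sending gradients to the server often takes longer than computing them. Compressing the gradients relieves this bottleneck. Popular compressors such as Top-K are biased, so they are combined with \emph{error compensation} (\alg{EC}), in which a client remembers what was lost and adds it to its next message \citep{seide2014,stich2018}.

\citet{econtrol} introduced \alg{EControl}, which makes this idea work for every contractive compressor and arbitrarily heterogeneous data, with one stochastic gradient and one message per iteration. For nonconvex problems it needs
\begin{equation}\label{eq:econtrol}
\cO\left(\frac{LF_0\sigma^2}{n\eps^2}+\frac{LF_0\sigma}{\delta^2\eps^{3/2}}+\frac{\tL F_0}{\delta\eps}\right)
\end{equation}
iterations, where $n$ is the number of clients, $\sigma^2$ the gradient variance and $\delta$ the compression parameter (see Section~\ref{sec:setup} for the notation). The lower bound of \citet{huang2022} and \citet{he2023} consists of the first and last terms only. When these two are equal and $\tL=L$, the middle term exceeds them by a factor of $\sqrt n\,\delta^{-3/2}$. The convex guarantees of \alg{EControl} contain a similar term and are not accelerated.

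We ask whether the lower bounds can be attained exactly while keeping the features of \alg{EControl}. They can, but only by leaving the class of methods to which \alg{EControl} belongs. Our contributions are the following.

\paragraph{New Method.} \alg{ESpin} combines error compensation with a slowly moving shift and an independent random rotation on each client. After initialization it needs no mini-batches and no repeated communication.

\paragraph{No Middle Term.} Under the assumptions of \citet{econtrol}, we remove the middle term from all three of their rates (Theorems~\ref{thm:scvx}--\ref{thm:ncvx}). Even without rotations, its factor $\delta^{-2}$ improves to $\delta^{-1/2}$ (Theorem~\ref{thm:slow}).

\paragraph{Optimal Convergence.} An accelerated single-loop version handles convex and strongly convex problems (Theorem~\ref{thm:acc}). Together, these results match all three lower bounds of \citet{he2023} for contractive compression with no additional logarithmic factor. To our knowledge, this was not known in any of the three regimes.

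\paragraph{A Logarithmic Barrier.} For methods confined to linear combinations of gradients and messages we prove a strictly larger lower bound, and we match it (Theorem~\ref{thm:lower} and Corollary~\ref{cor:span}). In particular, \alg{NEOLITHIC} cannot be freed of all its logarithmic factors.

\section{Contractive Compression and Error Compensation}

\begin{definition}\label{def:comp}
Let $\delta\in(0,1]$. A measurable map $\cC(\cdot\,;s)\colon\R^d\to\R^d$ with a random seed $s$ is \emph{$\delta$-contractive} if $\E_s\norm{\cC(x;s)-x}^2\le(1-\delta)\norm{x}^2$ for all $x\in\R^d$.
\end{definition}

Client $i$ owns a $\delta$-contractive compressor $\cC_i$. Each round $t$ has a fresh seed $s_t$, independent of all other randomness and common to the clients. This covers deterministic compressors, independent ones, and arbitrarily correlated ones.

\subsection{Related work on Error Compensation}

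Early analyses of distributed \alg{EC} needed similar data across clients. Learned shifts remove this need. They were introduced for unbiased compressors in \alg{DIANA} \citep{diana} and combined with \alg{EC} through a second, unbiased message by \citet{gorbunov2020}. \alg{EF21} \citep{ef21} uses contractive compressors alone, and \citet{fatkhullin2023} added momentum to handle stochastic gradients. After \alg{EControl}, \citet{adef} proposed the accelerated method \alg{ADEF}, and \citet{composite} treated composite objectives. Both retain a noise term proportional to $\delta^{-2}$. More recently, \citet{cedef} obtained a term proportional to $\delta^{-1}$, among others, for a decentralized method. \citet{thomsen2026} gave tight analyses of specific error feedback algorithms, and \citet{yang2026} found optimal rates for nonsmooth problems with bounded gradients.

Random rotations are a standard tool in distributed mean estimation \citep{suresh2017}. The observation that a uniform rotation makes the mean of a biased quantizer parallel to its input is the basis of \alg{DRIVE} and \alg{EDEN} \citep{drive,eden}, where the output is rescaled to be unbiased. We use the same symmetry for a general contractive compressor, without rescaling, to decorrelate the error buffers.

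\subsection{Gaps in the existing theory}

Table~\ref{tab:rates} collects the results closest to ours.

\paragraph{Additional Noise Terms.} The single-loop guarantees contain a term that grows with $\sigma$ but does not decrease with $n$.

\paragraph{Suboptimal Acceleration.} Even with exact gradients, the complexity of \alg{ADEF} scales as $\delta^{-2}$, whereas the lower bound scales as $\delta^{-1}$.

\paragraph{Logarithms and Heterogeneity.} \alg{NEOLITHIC} \citep{huang2022,he2023} comes within logarithmic factors of the lower bounds. It repeats communication and oracle calls between model updates, and its guarantees depend on a bound on the heterogeneity.

\begin{table}[t]
\centering
\caption{Rounds needed to reach accuracy $\eps$, in addition to the statistical term $T_\sigma/n$ of \eqref{eq:T}, when every $f_i$ is $L$-smooth and nonconvex (nCVX), convex (CVX) or strongly convex (sCVX).}
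\label{tab:rates}
\resizebox{\textwidth}{!}{\renewcommand{\arraystretch}{1.8}
\begin{tabular}{lccc}
\toprule
\textbf{Algorithm} & \textbf{nCVX} & \textbf{CVX} & \textbf{sCVX}\\
\midrule
\alg{EF21-SGD2M} \citep{fatkhullin2023} & $\frac{LF_0\sigma^{2/3}}{\delta^{2/3}\eps^{4/3}}+\frac{LF_0}{\delta\eps}$ & -- & --\\
\alg{EControl} \citep{econtrol} & $\frac{LF_0\sigma}{\delta^2\eps^{3/2}}+\frac{LF_0}{\delta\eps}$ & $\frac{\sqrt LR_0\sigma}{\delta^2\eps^{3/2}}+\frac{LR_0}{\delta\eps}$ & $\frac{\sqrt L\sigma}{\mu\delta^2\sqrt\eps}+\frac{L}{\mu\delta}$ $^{\rm(a)}$\\
\alg{ADEF} \citep{adef} & -- & $\frac{\sqrt LR_0\sigma}{\delta^2\eps^{3/2}}+\frac1{\delta^2}\sqrt{\frac{LR_0}{\eps}}$ & --\\
\alg{NEOLITHIC} \citep{he2023} $^{\rm(a,b)}$ & $\frac{LF_0}{\delta\eps}\log\frac1\eps$ & $\frac1\delta\sqrt{\frac{LR_0}\eps}\log\frac1\eps$ & $\frac1\delta\sqrt{\frac L\mu}\log\frac1\eps$\\
\midrule
\alg{ESpin} (\textbf{this work}) & $\frac{LF_0}{\delta\eps}$ & $\frac1\delta\sqrt{\frac{LR_0}\eps}$ & $\frac1\delta\sqrt{\frac L\mu}\log\frac{\mu R_0}\eps$\\
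Lower bound (\citealp{he2023}; Theorem~\ref{thm:lower}) & $\frac{LF_0}{\delta\eps}$ & $\frac1\delta\sqrt{\frac{LR_0}\eps}$ & $\frac1\delta\sqrt{\frac L\mu}\log\frac{\mu R_0}\eps$\\
\bottomrule
\end{tabular}}

\smallskip
{\scriptsize (a) Up to further logarithmic factors. (b) Requires a heterogeneity bound, mini-batches and repeated communication.}
\end{table}

\section{Problem Formulation and Assumptions}\label{sec:setup}

A server and $n$ clients minimize $f(x)=\avg f_i(x)$ over $\R^d$, where only client $i$ has access to $f_i$. Messages to the server are compressed and broadcasts are free. In one \emph{round}, each client makes one oracle call and sends one compressed vector. We write $f^\star=\inf f>-\infty$ and $F_0=f(x_0)-f^\star$. In the convex regimes we fix a minimizer $x^\star$ and write $R_0=\norm{x_0-x^\star}^2$. The first two assumptions are in force throughout.

\begin{assumption}\label{as:smooth}
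The function $f$ is $L$-smooth and each $f_i$ is $L_i$-smooth. We put $\tL^2=\avg L_i^2$ and take $L\le\tL$, which is always possible.
\end{assumption}

\begin{assumption}\label{as:oracle}
Client $i$ has an oracle with $\E\,g^i(x)=\nabla f_i(x)$ and $\E\norm{g^i(x)-\nabla f_i(x)}^2\le\sigma^2$. Different calls, by the same or by different clients, use independent randomness.
\end{assumption}

\begin{assumption}\label{as:quasi}
For some $\mu\ge0$ and all $y$, we have $f^\star\ge f(y)+\ip{\nabla f(y)}{x^\star-y}+\frac\mu2\norm{y-x^\star}^2$.
\end{assumption}

This is strong quasi-convexity around $x^\star$, or quasi-convexity if $\mu=0$. It implies $\mu\le L$. These three assumptions are those of \citet{econtrol}. For acceleration we add the assumption of \citet{adef}.

\begin{assumption}\label{as:breg}
Let $B_f(x,y)=f(y)-f(x)-\ip{\nabla f(x)}{y-x}$. For some $\ell>0$ and all $x,y$,
\[
\avg\norm{\nabla f_i(x)-\nabla f_i(y)}^2\le2\ell B_f(x,y).
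\]
\end{assumption}

It holds with $\ell=\max_iL_i$ whenever the $f_i$ are convex, and it implies that $f$ is convex and $\ell$-smooth. None of the assumptions bounds $\norm{\nabla f_i-\nabla f}$.

\section{A Slow Shift as a Starting Point}

\begin{algorithm}[t]
\caption{\alg{EC-Slow} (with $\cQ_t^i=\cC_i(\cdot\,;s_t)$) and \alg{ESpin} (with $\cQ_t^i$ from \eqref{eq:spin})}
\label{alg:main}
\begin{algorithmic}[1]
\State \textbf{Input:} $x_0$, $\alpha=\delta/20$, $e_0^i=0$, and $h_0^i=$ the mean of $\lceil1/\alpha\rceil$ calls to $g^i(x_0)$
\State the server receives $h_0=\avg h_0^i$
\For{$t=0,1,\dots,T-1$}
\State the server broadcasts $y_t$ and $\theta_t$ \Comment{basic server: $y_t=x_t$, $\theta_t=1$}
\State \textbf{client side:} $g_t^i=g^i(y_t)$, \quad $z_t^i=\theta_te_t^i+g_t^i-h_t^i$, \quad send $\Delta_t^i=\cQ_t^i(z_t^i)$
\State \phantom{\textbf{client side:}} $e_{t+1}^i=z_t^i-\Delta_t^i$, \quad $h_{t+1}^i=h_t^i+\alpha\Delta_t^i$
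\State \textbf{server side:} $\Delta_t=\avg\Delta_t^i$, \quad $\hat g_t=h_t+\Delta_t$, \quad $h_{t+1}=h_t+\alpha\Delta_t$
\State update the model with $\hat g_t$ \Comment{basic server: $x_{t+1}=x_t-\gamma\hat g_t$}
\EndFor
\end{algorithmic}
\end{algorithm}

\alg{EControl} adds the whole message to the shift $h_t^i$ and damps the error $e_t^i$ that is fed back. We do the opposite: we feed back the whole error and damp the shift update by a factor $\alpha$ of order $\delta$. The result is \alg{EC-Slow}, shown in Algorithm~\ref{alg:main}. Damped updates of this kind also appear in \alg{DIANA}, in \alg{EF-BV} \citep{efbv} and, together with an error buffer, in \citet{cedef}. What matters here is the identity
\begin{equation}\label{eq:ema}
h_{t+1}^i+\alpha e_{t+1}^i=(1-\alpha)(h_t^i+\alpha e_t^i)+\alpha g_t^i+\alpha(\theta_t-1+\alpha)e_t^i .
\end{equation}
Whatever the compressor does, $h_t^i+\alpha e_t^i$ is a moving average of the stochastic gradients up to a small perturbation. The shift therefore carries noise of variance $\cO(\alpha\sigma^2)$ only.

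As in \alg{EControl}, the initial shift is sent uncompressed. It costs $\lceil20/\delta\rceil$ oracle calls, which is absorbed by each bound below unless $x_0$ is already $\eps$-accurate. With the basic server, the output is $x_{\rm out}=x_t$ for a random $t\in\{0,\dots,T-1\}$, drawn with probability proportional to $(1-\gamma\mu/2)^{-(t+1)}$. In the nonconvex case we set $\mu=0$.

\begin{theorem}[Convergence of \alg{EC-Slow}]\label{thm:slow}
Let $\nu^2=(1-\delta)\sigma^2$. For a suitable $\gamma\le\delta/(1200\tL)$, \alg{EC-Slow} achieves $\E f(x_{\rm out})-f^\star\le\eps$ under Assumption~\ref{as:quasi} with
\begin{align*}
T&=\cO\left(\Big(\frac{\sigma^2}{\mu n\eps}+\frac{\sqrt L\nu}{\mu\sqrt{\delta\eps}}+\frac{\tL}{\mu\delta}\Big)\log\Big(1+\frac{\mu R_0}\eps\Big)\right)&&\text{if }\mu>0,\\
T&=\cO\left(\frac{R_0\sigma^2}{n\eps^2}+\frac{\sqrt LR_0\nu}{\sqrt\delta\,\eps^{3/2}}+\frac{\tL R_0}{\delta\eps}\right)&&\text{if }\mu=0.
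\end{align*}
Without Assumption~\ref{as:quasi}, it achieves $\E\norm{\nabla f(x_{\rm out})}^2\le\eps$ with
$T=\cO\big(\frac{LF_0\sigma^2}{n\eps^2}+\frac{LF_0\nu}{\sqrt\delta\,\eps^{3/2}}+\frac{\tL F_0}{\delta\eps}\big)$.
\end{theorem}

The proof is in Appendix~\ref{app:basic}. The first bound is the rate that \citet{econtrol} prove for \alg{EC-Ideal}, an idealized method that knows all the vectors $\nabla f_i(x^\star)$.

\section{\alg{ESpin} Removes the Remaining Term}

The middle terms in Theorem~\ref{thm:slow} come from the average error $\avg e_t^i$. A biased compressor can align the errors of different clients even though their gradient noises are independent, and then averaging does not help. To prevent this, \alg{ESpin} uses
\begin{equation}\label{eq:spin}
\cQ_t^i(z)=\norm z\,(U_t^i)^\top\cC_i\big(U_t^iz/\norm z;\,s_t\big),\qquad\cQ_t^i(0)=0,
\end{equation}
where the $U_t^i$ are independent, uniformly (Haar) distributed orthogonal matrices. The server generates $U_t^i$ from a key that it shares with client $i$. The client transmits one output of $\cC_i$ and the scalar $\norm z$. If $\cC_i$ is positively homogeneous, as Top-K, Rand-K and scaled sign are, then $\cQ_t^i(z)=(U_t^i)^\top\cC_i(U_t^iz;s_t)$ and the scalar is not needed.

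The operator $\cQ_t^i$ is still $\delta$-contractive and in general still biased. However, its bias is now a scalar multiple of its input. We show that the noise in the error buffers is then orthogonal across clients, so that $\nu^2$ can be replaced by $\sigma^2/n$ in Theorem~\ref{thm:slow}. Each middle term becomes at most the geometric mean of its two neighbours and can be dropped.

\paragraph{Accelerated server.} For convex problems we keep the clients and change the server. Fix an even $T$ and $0<\lambda\le\alpha/(21\sqrt\ell)$, and define
\begin{equation}\label{eq:weights}
A_0=\frac1\ell,\quad\Gamma_t=1+\mu A_t,\quad a_t=\lambda\sqrt{A_t\,\Gamma_{\min\{t,T/2\}}},\quad A_{t+1}=A_t+a_t,\quad\theta_t=\frac{a_{t-1}}{a_t},
\end{equation}
with $a_{-1}=a_0$. Starting from $u_0=w_0=x_0$, the server computes
\begin{equation}\label{eq:acc}
\begin{aligned}
v_t&=u_t-\frac{a_t}{\alpha\Gamma_t}h_t,&\qquad y_t&=w_t+\frac{a_t}{\alpha A_{t+1}}(v_t-w_t),\\
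u_{t+1}&=\frac{\Gamma_tu_t+a_t(\mu y_t-\hat g_t)}{\Gamma_{t+1}},&w_{t+1}&=(1-\alpha)w_t+\alpha y_t,
\end{aligned}
\end{equation}
and it outputs $w_T$. The scheme draws on optimistic online-to-batch conversion \citep{cutkosky2019} and on the anchor point of \alg{Katyusha} \citep{katyusha}. Its main feature is that the anchor $w_t$ averages the query points at the same rate $\alpha$ at which the shifts average the gradients. Convexity then pays for the lag of the shifts.

\section{Theoretical Analysis of \alg{ESpin}}

The first three theorems concern the basic server with a suitable stepsize $\gamma\le\delta/(1200\tL)$. They are proved in Appendix~\ref{app:basic}.

\begin{theorem}[Strongly quasi-convex objective]\label{thm:scvx}
Under Assumption~\ref{as:quasi} with $\mu>0$, \alg{ESpin} achieves $\E f(x_{\rm out})-f^\star\le\eps$ with
\[
T=\cO\left(\Big(\frac{\sigma^2}{\mu n\eps}+\frac{\tL}{\mu\delta}\Big)\log\Big(1+\frac{\mu R_0}\eps\Big)\right).
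\]
\end{theorem}

\begin{theorem}[Quasi-convex objective]\label{thm:cvx}
Under Assumption~\ref{as:quasi} with $\mu=0$, \alg{ESpin} achieves $\E f(x_{\rm out})-f^\star\le\eps$ with
\[
T=\cO\left(\frac{R_0\sigma^2}{n\eps^2}+\frac{\tL R_0}{\delta\eps}\right).
\]
\end{theorem}

\begin{theorem}[Nonconvex objective]\label{thm:ncvx}
\alg{ESpin} achieves $\E\norm{\nabla f(x_{\rm out})}^2\le\eps$ with
\[
T=\cO\left(\frac{LF_0\sigma^2}{n\eps^2}+\frac{\tL F_0}{\delta\eps}\right).
\]
\end{theorem}

These are the three guarantees of \alg{EControl} without their middle terms. The next theorem, proved in Appendix~\ref{app:acc}, also improves the last term.

\begin{theorem}[Acceleration]\label{thm:acc}
Let Assumptions~\ref{as:quasi} and~\ref{as:breg} hold. For a suitable $\lambda$, \alg{ESpin} with the server \eqref{eq:acc} achieves $\E f(w_T)-f^\star\le\eps$ with
\begin{align*}
T&=\cO\left(\frac{\sigma^2}{\mu n\eps}+\frac1\delta\sqrt{\frac\ell\mu}\,\log\Big(2+\frac{\mu R_0}\eps\Big)\right)&&\text{if }\mu>0,\\
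T&=\cO\left(\frac{R_0\sigma^2}{n\eps^2}+\frac1\delta\sqrt{\frac{\ell R_0}\eps}\right)&&\text{if }\mu=0.
\end{align*}
The same holds for \alg{EC-Slow} with $\sigma^2/n$ replaced by $\sigma^2/n+(1-\delta)\sigma^2$.
\end{theorem}

With exact gradients, the optimal factor $\delta^{-1}$ therefore needs no rotations.

\section{Lower Bounds and the Role of Rotations}

Consider the three classes of \citet{he2023}, in which every $f_i$ is $L$-smooth and is, respectively, arbitrary, convex or $\mu$-strongly convex. Here $F_0$ and $R_0$ are given upper bounds. Define
\begin{equation}\label{eq:T}
(T_\sigma,T_0)=\Big(\frac{LF_0\sigma^2}{\eps^2},\frac{LF_0}\eps\Big),\quad
\Big(\frac{R_0\sigma^2}{\eps^2},\sqrt{\frac{LR_0}\eps}\Big),\quad
\Big(\frac{\sigma^2}{\mu\eps},\sqrt{\frac L\mu}\log\frac{\mu R_0}\eps\Big)
\end{equation}
in the three cases. We assume that $n\ge2$, that $L\ge6\mu$, and that $\eps$ is at most a small absolute constant times $LF_0$, $LR_0$ and $\mu R_0$, respectively. Theorems~\ref{thm:ncvx} and~\ref{thm:acc} then give the complexity $\cO(T_\sigma/n+T_0/\delta)$.

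This is the value of the lower bound of \citet{he2023}. They prove it for zero-respecting algorithms, and a rotation is not zero-respecting. We therefore work with classes suited to our method.

\begin{definition}\label{def:span}
Let $x_0=0$. Call a vector \emph{public} if it is a compressor output or an oracle answer obtained at $x_0$. In each round of a \emph{span method}, every client
\begin{enumerate}
\item queries a point in the span of its own earlier answers and the public vectors of earlier rounds;
\item compresses one vector from the span of those vectors and its new answer.
\end{enumerate}
The output lies in the span of all answers and public vectors. Coefficients may be random and adaptive, and scalars are exchanged for free. A \emph{rotated span method} may also replace its compressor $\cC$ in any round by $U^\top\cC(U\,\cdot)$ for an orthogonal $U$ of its choice.
\end{definition}

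\alg{EC}, \alg{EF21} and its momentum variants, \alg{EControl}, \alg{ADEF}, \alg{NEOLITHIC} and \alg{EC-Slow} are span methods. \alg{ESpin} is a rotated span method.

\begin{theorem}[Lower bounds]\label{thm:lower}
Suppose that a method reaches expected accuracy $\eps$ in $T$ rounds on every problem of one of the three classes, in every dimension and for all $\delta$-contractive compressors.
\begin{enumerate}
\item[(a)] If it is a rotated span method, then $T=\Omega(T_\sigma/n+T_0/\delta)$.
\item[(b)] If it is a span method, $\delta\le1/4$, and the class is the nonconvex or the convex one, then
\begin{equation}\label{eq:spanrate}
T=\Omega\left(\frac{T_\sigma}n+\frac{T_0}\delta\log\Big(2+\frac{\delta T_\sigma}{T_0}\Big)\right).
\end{equation}
\end{enumerate}
\end{theorem}

Part (a) adapts the argument of \citet{he2023} and shows that \alg{ESpin} is optimal in its class. Part (b) is new. Its proof uses a compressor that withholds the one useful coordinate for as long as gradient noise dominates the input. Transmitting the noise shrinks it only by a factor $1-2\delta$ per round, which produces the logarithm. When $T_\sigma/n=T_0/\delta$, every span method is slower than \alg{ESpin} by a factor of $\Omega(\log n)$ in the worst case. The bound is tight.

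\begin{corollary}[Optimal span method]\label{cor:span}
In all three classes, \alg{EC-Slow} with mini-batches and repeated compression is a span method that needs $\cO\big(T_\sigma/n+\frac{T_0}\delta\log(2+\delta T_\sigma/T_0)\big)$ rounds.
\end{corollary}

Both results are proved in Appendix~\ref{app:lower}.

\section{Discussion}

Contractive compression need not cost more than a factor $1/\delta$ in the deterministic part of the complexity. A single-loop method achieves this under arbitrary heterogeneity, while span methods can lose a further logarithmic factor.

Our results concern worst-case round complexity, and we report no experiments. A dense rotation costs order $d^2$ operations to apply, and it destroys sparsity that Top-K could otherwise exploit. Our proof does not cover fast structured rotations. The lower bounds hold for the classes of Definition~\ref{def:span}, not for arbitrary encodings, and we have not determined the exact complexity of span methods on strongly convex problems.

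\appendix

\section{Notation and lemmas on the client updates}\label{app:lemmas}

This section applies to both servers. We use only that $y_t$ is determined before round $t$ and that $\theta_t\in[1-\alpha,1]$ is deterministic. All second moments are finite by induction, since the gradients are Lipschitz. A vector without a client index denotes the average over the clients. We set
\[
\nu^2=(1-\delta)\sigma^2\ \text{ for \alg{EC-Slow}},\qquad\nu^2=\sigma^2/n\ \text{ for \alg{ESpin}}.
\]

Let $y_{-1}=x_0$. Define probability weights on $\{-1,\dots,t-1\}$ by $\pi_{t,-1}=(1-\alpha)^t$ and $\pi_{t,s}=\alpha(1-\alpha)^{t-1-s}$ for $s\ge0$. Put
\begin{gather*}
m_t^i=\sum_{s<t}\pi_{t,s}\nabla f_i(y_s),\qquad d_t^i=\nabla f_i(y_t)-m_t^i,\qquad\xi_t^i=g_t^i-\nabla f_i(y_t),\\
q_0^i=h_0^i-\nabla f_i(x_0),\qquad q_{t+1}^i=(1-\alpha)q_t^i+\alpha\xi_t^i,\qquad p_t^i=h_t^i+\alpha e_t^i-m_t^i-q_t^i .
\end{gather*}
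By the initialization and induction,
\begin{equation}\label{eq:q}
\E\norm{q_t^i}^2\le\alpha\sigma^2,\qquad\E\norm{q_t}^2\le\alpha\sigma^2/n .
\end{equation}
Let $\kappa_t=\theta_t-1+\alpha\in[0,\alpha]$. We have $e_0^i=p_0^i=0$, and \eqref{eq:ema} and the definition of $z_t^i$ give
\begin{equation}\label{eq:system}
p_{t+1}^i=(1-\alpha)p_t^i+\alpha\kappa_te_t^i,\qquad z_t^i=(\theta_t+\alpha)e_t^i-p_t^i+d_t^i-q_t^i+\xi_t^i .
\end{equation}
The server's estimate satisfies
\begin{equation}\label{eq:ghat}
\hat g_t=g_t+\theta_te_t-e_{t+1}.
\end{equation}
We track the quantities
\begin{gather*}
G_t=\E\norm{\nabla f(y_t)}^2,\qquad D_t=\avg\E\norm{d_t^i}^2,\qquad E_t=\E\norm{e_t}^2,\\
V_t=\avg\E\big[\alpha^2\norm{e_t^i}^2+\norm{p_t^i}^2\big],\qquad W_t=\alpha^2E_t+\E\norm{p_t}^2 .
\end{gather*}

For a nonnegative sequence $X$, let $(\sM X)_t=\frac\alpha2\sum_{s=0}^{t-1}(1-\frac\alpha2)^{t-1-s}X_s$. Call positive weights $\omega_t$ \emph{admissible} if $\omega_{t+1}\le(1+\frac\alpha4)\omega_t$, and write $\Sigma(X)=\sum_{t=0}^{T-1}\omega_tX_t$. Exchanging the order of summation and using $(1+\frac\alpha4)(1-\frac\alpha2)\le1-\frac\alpha4$ shows that, for admissible weights,
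\begin{equation}\label{eq:conv}
\Sigma(\sM X)\le\tfrac\alpha2\big(1+\tfrac\alpha4\big)\tfrac4\alpha\,\Sigma(X)\le3\Sigma(X).
\end{equation}

We first bound the errors of the individual clients.

\begin{lemma}\label{lem:stable}
For both methods, $V_t\le(1-\delta)\big((\sM D)_t+3\alpha\sigma^2\big)$.
\end{lemma}

\begin{proof}
Fix a client and drop its index. Both choices of $\cQ$ satisfy $\E\norm{e_{t+1}}^2\le(1-\delta)\E\norm{z_t}^2$. The noise $\xi_t$ is orthogonal to the other terms of $z_t$ in \eqref{eq:system}. Young's inequality and \eqref{eq:q} give
\[
\E\norm{z_t}^2\le\big(1+\tfrac\delta2\big)(1+\alpha)^2\,\E\norm{e_t}^2+\tfrac9\delta\big(\E\norm{p_t}^2+\E\norm{d_t}^2+\alpha\sigma^2\big)+\sigma^2 .
\]
Since $\alpha=\delta/20$, we have $(1-\delta)(1+\frac\delta2)(1+\alpha)^2\le1-\frac\delta4=1-5\alpha$ and $9\alpha^2/\delta\le\alpha/2$. Hence
\[
\alpha^2\E\norm{e_{t+1}}^2\le(1-5\alpha)\alpha^2\E\norm{e_t}^2+\tfrac\alpha2\E\norm{p_t}^2+(1-\delta)\tfrac\alpha2\big(\E\norm{d_t}^2+3\alpha\sigma^2\big).
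\]
By convexity, $\norm{p_{t+1}}^2\le(1-\alpha)\norm{p_t}^2+\alpha^3\norm{e_t}^2$. Adding the two bounds and averaging over the clients,
\[
V_{t+1}\le\big(1-\tfrac\alpha2\big)V_t+(1-\delta)\tfrac\alpha2\big(D_t+3\alpha\sigma^2\big).
\]
Unrolling from $V_0=0$ proves the claim.
\end{proof}

The next lemma is the only place where the rotations are used.

\begin{lemma}\label{lem:spin}
For \alg{ESpin}, $W_t\le10(\sM D)_t+12\alpha\sigma^2/n$.
\end{lemma}

\begin{proof}
\emph{The bias is a scalar.} Let $\beta_t^i=\int\ip{u-\cC_i(u;s_t)}{u}\,du$, where $du$ is the uniform probability measure on the unit sphere. It depends on $s_t$ only, and $\E(\beta_t^i)^2\le1-\delta$ by Jensen's inequality and Definition~\ref{def:comp}.

Fix the seed and $z\ne0$, and let $O=2zz^\top/\norm z^2-I$. The matrices $U_t^i$ and $U_t^iO$ have the same law, and $Oz=z$. So the mean of $\cQ_t^i(z)$ is fixed by $O$, which means that it is parallel to $z$. Since $U_t^iz/\norm z$ is uniform on the sphere, taking the inner product with $z$ gives
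\begin{equation}\label{eq:beta}
\E_U\big[z-\cQ_t^i(z)\big]=\beta_t^iz .
\end{equation}

\emph{A noiseless copy.} Along the same points $y_t$, define $\check e_0^i=\check p_0^i=0$ and
\[
\check z_t^i=(\theta_t+\alpha)\check e_t^i-\check p_t^i+d_t^i,\qquad\check e_{t+1}^i=\beta_t^i\check z_t^i,\qquad\check p_{t+1}^i=(1-\alpha)\check p_t^i+\alpha\kappa_t\check e_t^i .
\]
The seed $s_t$ is independent of $\check z_t^i$, so $\E\norm{\check e_{t+1}^i}^2\le(1-\delta)\E\norm{\check z_t^i}^2$. The proof of Lemma~\ref{lem:stable} therefore applies to this system with $\sigma=0$. It gives $\check V_t\le(\sM D)_t$, where $\check V_t$ is the analogue of $V_t$.

\emph{Orthogonality.} Let $\zeta_t^i=e_{t+1}^i-\beta_t^iz_t^i$. The term $d_t^i$ cancels in the differences:
\begin{align*}
e_{t+1}^i-\check e_{t+1}^i&=\beta_t^i\big[(\theta_t+\alpha)(e_t^i-\check e_t^i)-(p_t^i-\check p_t^i)-q_t^i+\xi_t^i\big]+\zeta_t^i,\\
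p_{t+1}^i-\check p_{t+1}^i&=(1-\alpha)(p_t^i-\check p_t^i)+\alpha\kappa_t(e_t^i-\check e_t^i).
\end{align*}
Condition on the whole sequence of seeds. Then $e_t^i-\check e_t^i$ and $p_t^i-\check p_t^i$ are linear combinations, with constant coefficients, of $q_0^i$ and of $\xi_s^i,\zeta_s^i$ for $s<t$.

Reveal the remaining randomness in chronological order. The $q_0^i$ are centered and independent across clients. Given the past, so are the $\xi_s^i$. Given the past and the oracle answers of round $s$, so are the $\zeta_s^i$, by \eqref{eq:beta}. Any two of these vectors that belong to different clients are therefore orthogonal in conditional expectation. Consequently,
\[
\E\big[\alpha^2\norm{e_t-\check e_t}^2+\norm{p_t-\check p_t}^2\big]=\frac1{n^2}\sum_{i=1}^n\E\big[\alpha^2\norm{e_t^i-\check e_t^i}^2+\norm{p_t^i-\check p_t^i}^2\big]\le\frac2n(V_t+\check V_t).
\]
Thus $W_t\le2\check V_t+\frac4n(V_t+\check V_t)$, and Lemma~\ref{lem:stable} finishes the proof.
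\end{proof}

For \alg{EC-Slow} we simply use $W_t\le V_t$. With \eqref{eq:conv}, both methods satisfy, for admissible weights,
\begin{equation}\label{eq:key}
\Sigma(W)\le30\,\Sigma(D)+12\alpha\nu^2\,\Sigma(1).
\end{equation}

\section{Proofs for the basic server}\label{app:basic}

Here $y_t=x_t$, $\theta_t=1$ and $\gamma\le\alpha/(60\tL)=\delta/(1200\tL)$. We use the virtual iterates $\tilde x_t=x_t-\gamma e_t$ of \citet{stich2018} and \citet{stich2020}. By \eqref{eq:ghat}, $\tilde x_{t+1}=\tilde x_t-\gamma g_t$. Set $\tilde x_{-1}=x_{-1}=x_0$.

\begin{lemma}\label{lem:error}
For admissible weights, $\alpha^2\Sigma(E)\le\Sigma(G)+\alpha\big(\sigma^2/n+15\nu^2\big)\Sigma(1)$.
\end{lemma}

\begin{proof}
Let $S_t=\sum_{s<t}\pi_{t,s}\E\norm{\tilde x_t-\tilde x_s}^2$, so that $S_0=0$. Separating the noise and applying Young's inequality,
\begin{align*}
S_{t+1}=\sum_{s\le t}\pi_{t+1,s}\E\norm{\tilde x_t-\tilde x_s-\gamma g_t}^2
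&\le\big(1+\tfrac\alpha2\big)(1-\alpha)S_t+\big(1+\tfrac2\alpha\big)\gamma^2G_t+\frac{\gamma^2\sigma^2}n\\
&\le\big(1-\tfrac\alpha2\big)S_t+\frac{3\gamma^2}\alpha G_t+\frac{\gamma^2\sigma^2}n .
\end{align*}
Hence $S_t\le\frac{6\gamma^2}{\alpha^2}(\sM G)_t+\frac{2\gamma^2\sigma^2}{\alpha n}$. By Jensen's inequality, smoothness and $\sum_{0\le s<t}\pi_{t,s}E_s\le2(\sM E)_t$,
\[
D_t\le\tL^2\sum_{s<t}\pi_{t,s}\E\norm{x_t-x_s}^2\le3\tL^2\big(\gamma^2E_t+2\gamma^2(\sM E)_t+S_t\big).
\]
Summing with \eqref{eq:conv} and using $90\tL^2\gamma^2/\alpha^2\le1/40$ gives
\[
30\,\Sigma(D)\le\frac1{40}\Big(7\alpha^2\Sigma(E)+18\,\Sigma(G)+\frac{2\alpha\sigma^2}n\Sigma(1)\Big).
\]
Insert this into \eqref{eq:key}, use $\alpha^2E_t\le W_t$, and rearrange.
\end{proof}

\subsection{Strongly quasi-convex and quasi-convex settings}

Let $F_t=\E f(x_t)-f^\star$ and $X_t=\E\norm{\tilde x_t-x^\star}^2$. Expanding the square and using Assumption~\ref{as:quasi},
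\[
X_{t+1}\le X_t-2\gamma F_t-\gamma\mu\,\E\norm{x_t-x^\star}^2+2\gamma^2\E\ip{\nabla f(x_t)}{e_t}+\gamma^2G_t+\frac{\gamma^2\sigma^2}n .
\]
We have $2\gamma^2\E\ip{\nabla f(x_t)}{e_t}\le\frac\gamma{2L}G_t+2L\gamma^3E_t$ and $\E\norm{x_t-x^\star}^2\ge\frac12X_t-\gamma^2E_t$. With $G_t\le2LF_t$, $\mu\le L$ and $\gamma\le\frac1{4L}$, this gives the descent inequality of \citet{stich2020},
\[
X_{t+1}\le\big(1-\tfrac{\gamma\mu}2\big)X_t-\tfrac\gamma2F_t+3L\gamma^3E_t+\frac{\gamma^2\sigma^2}n .
\]
The weights $\omega_t=(1-\gamma\mu/2)^{-(t+1)}$ are admissible because $\gamma\mu\le\alpha/60$. Multiply by $\omega_t$, sum, and apply Lemma~\ref{lem:error} with $\Sigma(G)\le2L\Sigma(F)$. Since $6L^2\gamma^2/\alpha^2\le1/4$ and $3L\gamma/\alpha\le1/20$, we obtain
\[
\E f(x_{\rm out})-f^\star=\frac{\Sigma(F)}{\Sigma(1)}\le\frac{4R_0}{\gamma\Sigma(1)}+\frac{5\gamma\sigma^2}n+\frac{180L\gamma^2\nu^2}\alpha .
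\]
Choose $\gamma=c\min\{\delta/\tL,\ n\eps/\sigma^2,\ \sqrt{\delta\eps/L}/\nu\}$ with a small absolute constant $c$. The last two terms are then at most $\eps/3$ each. If $\mu=0$, then $\Sigma(1)=T$, and $T\ge12R_0/(\gamma\eps)$ suffices. If $\mu>0$, then $\gamma\Sigma(1)\ge\frac2\mu(\exp(\gamma\mu T/2)-1)$, and $T\ge\frac2{\gamma\mu}\log(1+6\mu R_0/\eps)$ suffices. This proves the first two bounds of Theorem~\ref{thm:slow}.

For \alg{ESpin} we have $\nu\sqrt{L/(\delta\eps)}\le\sigma^2/(n\eps)+L/\delta$. Hence $1/\gamma=\cO(\sigma^2/(n\eps)+\tL/\delta)$, which proves Theorems~\ref{thm:scvx} and~\ref{thm:cvx}.\qed

\subsection{Nonconvex setting}

By smoothness, the inequality $-\ip ab\le-\frac12\norm b^2+\frac12\norm{a-b}^2$, and $\gamma\le\frac1{2L}$,
\[
\E f(\tilde x_{t+1})\le\E f(\tilde x_t)-\frac\gamma4G_t+\frac{L^2\gamma^3}2E_t+\frac{L\gamma^2\sigma^2}{2n}.
\]
Sum over $t$ and apply Lemma~\ref{lem:error} with $\omega_t=1$. Since $L\gamma/\alpha\le1/60$,
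\[
\E\norm{\nabla f(x_{\rm out})}^2\le\frac{8F_0}{\gamma T}+\frac{5L\gamma\sigma^2}n+\frac{60L^2\gamma^2\nu^2}\alpha .
\]
Take $\gamma=c\min\{\delta/\tL,\ n\eps/(L\sigma^2),\ \sqrt{\delta\eps}/(L\nu)\}$ and $T\ge24F_0/(\gamma\eps)$. This proves the last bound of Theorem~\ref{thm:slow}. For \alg{ESpin} we have $L\nu/\sqrt{\delta\eps}\le L\sigma^2/(n\eps)+L/\delta$, which proves Theorem~\ref{thm:ncvx}.\qed

\section{Proofs for the accelerated server}\label{app:acc}

Write $\Gamma_t^\circ=\Gamma_{\min\{t,T/2\}}$ and $\omega_t=a_t^2/\Gamma_t=\lambda^2A_t\Gamma_t^\circ/\Gamma_t\le\lambda^2A_t$. Since $\mu\le\ell$,
\[
a_t/A_t\le\lambda\sqrt{1/A_t+\mu}\le\lambda\sqrt{2\ell}\le\alpha/14 .
\]
The sequence $a_t$ is nondecreasing, and both $a_{t+1}/a_t$ and $\omega_{t+1}/\omega_t$ are at most $A_{t+1}/A_t\le1+\alpha/14$. So $\theta_t\in[1-\alpha,1]$, the weights $\omega_t$ are admissible, and \eqref{eq:key} applies. Moreover,
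\begin{equation}\label{eq:growth}
b_t:=\alpha A_{t+1}-a_t\ge\frac{\alpha A_t}2,\qquad\sqrt{A_{t+1}}-\sqrt{A_t}\ge\frac{a_t}{3\sqrt{A_t}}=\frac\lambda3\sqrt{\Gamma_t^\circ}.
\end{equation}

\begin{lemma}\label{lem:acc}
Let $\varsigma^2=\sigma^2/n+\nu^2$. Then $A_T\big(\E f(w_T)-f^\star\big)\le2R_0+42\,\varsigma^2\,\Sigma(1)$.
\end{lemma}

\begin{proof}
Define $\tilde u_0=x_0$ and $\Gamma_{t+1}\tilde u_{t+1}=\Gamma_t\tilde u_t+a_t(\mu y_t-g_t)$. Multiplying \eqref{eq:ghat} by $a_t$ and summing gives $\Gamma_t(u_t-\tilde u_t)=a_t\theta_te_t$. Consider
\[
\phi_t=\sum_{s<t}\pi_{t,s}\big(\E f(y_s)-f^\star\big),\qquad\Psi_t=A_t\phi_t+\frac{\Gamma_t}2\E\norm{\tilde u_t-x^\star}^2 .
\]
Since $w_t=\sum_{s<t}\pi_{t,s}y_s$, convexity gives $\E f(w_t)-f^\star\le\phi_t$. Also $\Psi_0\le2R_0$, because $F_0\le\ell R_0/2$ and $\Gamma_0\le2$.

\emph{Function values.} From $\phi_{t+1}=(1-\alpha)\phi_t+\alpha(\E f(y_t)-f^\star)$ we get
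\[
A_{t+1}\phi_{t+1}-A_t\phi_t=b_t\sum_{s<t}\pi_{t,s}\E\big[f(y_t)-f(y_s)\big]+a_t\big(\E f(y_t)-f^\star\big).
\]
The sum equals $\E\ip{\nabla f(y_t)}{y_t-w_t}-\sum_{s<t}\pi_{t,s}\E B_f(y_t,y_s)$. By Assumption~\ref{as:breg} and Jensen's inequality, $\sum_{s<t}\pi_{t,s}\E B_f(y_t,y_s)\ge D_t/(2\ell)$. The definition of $y_t$ says that $b_t(y_t-w_t)+a_t(y_t-v_t)=0$. With Assumption~\ref{as:quasi} we obtain
\begin{equation}\label{eq:acc1}
A_{t+1}\phi_{t+1}-A_t\phi_t\le a_t\E\ip{\nabla f(y_t)}{v_t-x^\star}-\frac{\mu a_t}2\E\norm{y_t-x^\star}^2-\frac{b_t}{2\ell}D_t .
\end{equation}

\emph{Distances.} The point $\tilde u_{t+1}$ is a convex combination of $\tilde u_t-\frac{a_t}{\Gamma_t}g_t$ and $y_t$, with weights $\Gamma_t/\Gamma_{t+1}$ and $\mu a_t/\Gamma_{t+1}$. Therefore
\begin{equation}\label{eq:acc2}
\begin{aligned}
\frac{\Gamma_{t+1}}2\E\norm{\tilde u_{t+1}-x^\star}^2\le{}&\frac{\Gamma_t}2\E\norm{\tilde u_t-x^\star}^2-a_t\E\ip{\nabla f(y_t)}{\tilde u_t-x^\star}\\
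&+\frac{\omega_t}2\Big(G_t+\frac{\sigma^2}n\Big)+\frac{\mu a_t}2\E\norm{y_t-x^\star}^2 .
\end{aligned}
\end{equation}

\emph{The cross term.} The definitions of $p_t$ and $d_t$ give
\[
v_t-\tilde u_t=\frac{a_t}{\alpha\Gamma_t}(\alpha\theta_te_t-h_t)=\frac{a_t}{\alpha\Gamma_t}\big(r_t-\nabla f(y_t)\big),\qquad r_t:=\alpha(1+\theta_t)e_t-p_t-q_t+d_t .
\]
By Cauchy--Schwarz and \eqref{eq:q}, $\E\norm{r_t}^2\le7(W_t+D_t+\alpha\sigma^2/n)$. Hence
\[
a_t\E\ip{\nabla f(y_t)}{v_t-\tilde u_t}\le\frac{\omega_t}{2\alpha}\Big(7\Big(W_t+D_t+\frac{\alpha\sigma^2}n\Big)-G_t\Big).
\]

Add \eqref{eq:acc1} and \eqref{eq:acc2}. The terms in $G_t$ have a nonpositive sum, and $\frac{b_t}{2\ell}\ge\frac{\alpha\omega_t}{4\ell\lambda^2}\ge\frac{110\,\omega_t}\alpha$. So
\[
\Psi_{t+1}-\Psi_t\le\omega_t\Big(\frac{4\sigma^2}n+\frac7{2\alpha}(W_t+D_t)-\frac{110}\alpha D_t\Big).
\]
Sum over $t$ and apply \eqref{eq:key}. The coefficient of $\Sigma(D)$ is $(\frac72\cdot31-110)/\alpha<0$, which leaves $\Psi_T\le\Psi_0+(4\sigma^2/n+42\nu^2)\Sigma(1)$.
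\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acc}]
Suppose first that $\mu=0$. Then $A_T\ge\lambda^2T^2/9$ by \eqref{eq:growth}, and $\Sigma(1)\le\lambda^2TA_T$. Taking $\lambda^2=\min\{\alpha^2/(441\ell),\ \sqrt{R_0}/(\varsigma T^{3/2})\}$ in Lemma~\ref{lem:acc} gives
\[
\E f(w_T)-f^\star\le\frac{18R_0}{\lambda^2T^2}+42\varsigma^2\lambda^2T=\cO\Big(\frac{\ell R_0}{\delta^2T^2}+\varsigma\sqrt{\frac{R_0}T}\Big).
\]

Now suppose that $\mu>0$. Take $\lambda=\alpha/(21\sqrt\ell)$ and $K=T/2$. By \eqref{eq:growth}, $A_t\ge1/\mu$ once $t\ge3/(\lambda\sqrt\mu)$. For $t<K$ we also have $A_{t+1}\ge(1+\lambda\sqrt\mu)A_t$. Hence $2R_0/A_T\le\eps/2$ as soon as
\[
K\ge\frac C{\lambda\sqrt\mu}\log\Big(2+\frac{\mu R_0}\eps\Big)
\]
for a large absolute constant $C$. In particular, $K\ge1/(\lambda\sqrt\mu)$.

For $t<K$ we have $\omega_t=a_t\lambda\sqrt{A_t/\Gamma_t}\le a_t\lambda/\sqrt\mu$, so these weights sum to at most $\lambda A_K/\sqrt\mu\le\lambda\Gamma_K/\mu^{3/2}$. For $t\ge K$ we have $\omega_t\le\lambda^2\Gamma_K/\mu$. Applying \eqref{eq:growth} to the second half of the run gives $A_T\ge\lambda^2\Gamma_KK^2/9$. Therefore
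\[
\frac{\Sigma(1)}{A_T}\le\frac9{\lambda\mu^{3/2}K^2}+\frac9{\mu K}\le\frac{18}{\mu K}.
\]
The noise term in Lemma~\ref{lem:acc} thus contributes at most $\eps/2$ once $K\ge1512\,\varsigma^2/(\mu\eps)$. Substituting the two values of $\nu^2$ completes the proof.
\end{proof}

\section{Proofs of the lower bounds}\label{app:lower}

The term $T_\sigma/n$ is known. If all $f_i$ are equal, a method with $T$ rounds is an algorithm with $nT$ stochastic gradient queries. In our range of $\eps$, every randomized algorithm needs $\Omega(T_\sigma)$ such queries. See \citet{arjevani2023} for the nonconvex class. For the convex classes this is the classical bound for one-dimensional problems with Gaussian noise \citep{ny1983}. It remains to prove the terms involving $T_0$.

\subsection{Split chains}

For $x\in\R^N$, let $\prog(x)$ be the index of the last nonzero coordinate, with $\prog(0)=0$. We call $f_1,\dots,f_n$ a \emph{split chain} if, for each $i$ and each $j\ge0$ with $j\equiv i\pmod2$,
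\[
\prog(x)\le j\quad\Longrightarrow\quad\prog(\nabla f_i(x))\le j .
\]
Splitting a chain by parity follows \citet{arjevani2015} and \citet{huang2022}. Answers at $x_0=0$ have $\prog\le1$. Let $P_t$ be the maximum of $1$ and the values of $\prog$ over all public vectors after round $t$.

By induction, every vector available to client $i$ in round $t$ has $\prog$ at most the least $j\ge P_{t-1}$ with $j\equiv i\pmod2$, and hence at most $P_{t-1}+1$. If the compressors only set coordinates to zero, it follows that $P_t\le P_{t-1}+1$. The output has $\prog\le P_T+1$.

\begin{lemma}\label{lem:erasure}
For every split chain there are $\delta$-contractive compressors such that every rotated span method with exact gradients has $P_T\le1+2\delta T$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
Use a common seed to let all compressors be the identity with probability $\delta$ and zero otherwise, as in \citet{yang2026}. Conjugation by $U$ leaves these maps unchanged. The value $P_t$ can increase only in a round where they are the identity. Markov's inequality gives the claim.
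\end{proof}

\begin{lemma}\label{lem:hide}
Let $\delta\le1/4$ and fix $T$. Consider a split chain with $\norm{\nabla f_i}_\infty\le\Lambda$, and let $\chi=\delta\sigma^2/\Lambda^2$. After adding coordinates on which the $f_i$ do not depend, there are oracles satisfying Assumption~\ref{as:oracle} and $\delta$-contractive compressors such that every span method has
\[
P_T\le1+\frac{15\,\delta T}{\log(2+\chi)}
\]
with probability at least $1/2$. Here $\prog$ refers to the first $N$ coordinates.
\end{lemma}

\begin{proof}
For $\chi<4$ this follows from Lemma~\ref{lem:erasure}. Let $\chi\ge4$ and $\tau=\lfloor\log(\chi/2)/(5\delta)\rfloor$. Since $\delta\tau\exp(4\delta\tau)\le\exp(5\delta\tau)\le\chi/2$ and $1-2\delta\ge\exp(-4\delta)$,
\begin{equation}\label{eq:tau}
\tau\Lambda^2\le\tfrac12(1-2\delta)^\tau\sigma^2 .
\end{equation}

\emph{The oracle.} Add $2(nT)^2$ disjoint groups of $M$ coordinates each. The oracle returns the true gradient plus $\pm\sigma M^{-1/2}\mathbf 1_I$, where the sign and the group $I$ are uniform and independent.

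\emph{The compressor.} Given $v$, consider its last nonzero coordinate among the first $N$, if there is one. Set it to zero if its square is at most $\norm v^2/2$, and call the result $v^\circ$. Then apply a random mask that keeps each coordinate independently with probability $2\delta$. The masks are independent across clients and rounds. We have
\[
\E\norm{\cC(v)-v}^2=\norm v^2-2\delta\norm{v^\circ}^2\le(1-\delta)\norm v^2 .
\]

\emph{A good event.} With probability at least $3/4$, all $nT$ oracle calls draw different groups. For large $M$, the law of large numbers and a union bound show that the following also holds with probability at least $3/4$. For every client, every group and every $s\le T$, at least $\frac M2(1-2\delta)^\tau$ coordinates of the group are dropped by all of that client's masks in rounds $s,\dots,s+\tau-1$. We work on the intersection of these two events.

\emph{Each coordinate is delayed.} Let $t_0$ be the first time at which $P_{t_0}=k$, with $t_0=0$ for $k=1$. We show by induction that $P_t=k$ for $t_0<t\le\min\{t_0+\tau,T\}$. Assume $P_{t-1}=k$, and let $v$ be the vector that client $i$ compresses in round $t$. We may assume $v_{k+1}\ne0$, so that $\prog(v)=k+1$. Write
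\[
v=\sum_{s\le t}c_sg_s+v',
\]
where $g_s$ is the client's answer in round $s$ and $v'$ is a combination of earlier public vectors. Let $J$ be the set of $s\le t$ with $(g_s)_{k+1}\ne0$. Answers in rounds $s\le t_0$ have $\prog\le k$, so $J\subseteq\{t_0+1,\dots,t\}$ and $|J|\le\tau$. Since $v'_{k+1}=0$, Cauchy--Schwarz gives
\[
v_{k+1}^2\le\tau\Lambda^2\sum_{s\in J}c_s^2 .
\]

Take $s\in J$, and let $I_s$ be the group drawn for $g_s$. No other answer is nonzero on $I_s$. The answer $g_s$ is not public, because it has $\prog\ge2$ and so was not obtained at $x_0$. A coordinate of $I_s$ can therefore first appear in a public vector only by passing a mask of client $i$ in round $s$ or later. By the good event, $v'$ vanishes on at least $\frac M2(1-2\delta)^\tau$ coordinates of $I_s$. On each of these, $v$ equals $\pm c_s\sigma M^{-1/2}$. With \eqref{eq:tau},
\[
\norm v^2-v_{k+1}^2\ge\tfrac12(1-2\delta)^\tau\sigma^2\sum_{s\in J}c_s^2\ge v_{k+1}^2 .
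\]
So the compressor sets $v_{k+1}$ to zero. This holds for every client, and thus $P_t=k$.

Consequently $P_T\le1+T/(\tau+1)\le1+5\delta T/\log(\chi/2)$. Finally, $(\chi/2)^3\ge2+\chi$ for $\chi\ge4$.
\end{proof}

\subsection{Hard instances}

Let $H=\sum_{j\ge1}\varphi_j$ on $\R^N$. Here $\varphi_1$ depends only on $x_1$. For $j\ge2$, $\varphi_j$ depends only on $(x_{j-1},x_j)$ and has zero gradient when both vanish. We use the convention $x_{N+1}=0$. Let $n_i$ be the number of clients whose index has the parity of $i$, and put
\[
H_i=\frac n{n_i}\sum_{j\equiv i\ (\mathrm{mod}\ 2)}\varphi_j .
\]
The $H_i$ form a split chain with average $H$. We have $n/n_i\le3$, and the summands of each $H_i$ act on disjoint coordinates. In each class we now construct a split chain with $N=\Theta(T_0)$ such that the error is at least $4\eps$ whenever $\prog(x)\le N/2$.

\paragraph{Nonconvex class.} Let $\psi(u)=\exp(1-(2u-1)^{-2})$ for $u>1/2$ and $\psi(u)=0$ otherwise, and let $\Phi(u)=\int_{-\infty}^u\exp((1-s^2)/2)\,ds$. Take $\varphi_1=-\Phi(x_1)$ and
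\[
\varphi_j=\psi(-x_{j-1})\Phi(-x_j)-\psi(x_{j-1})\Phi(x_j),\qquad2\le j\le N.
\]
\citet[Lemmas 1--3]{carmon2020} show that $\psi$, $\Phi$ and their first two derivatives are bounded, that $H(0)-\inf H\le12N$, and that $\norm{\nabla H(x)}\ge1$ whenever $x_N=0$. So there is an absolute constant $c_1$ such that each $H_i$ is $c_1$-smooth and $\norm{\nabla H_i}_\infty\le c_1$. Put
\[
f_i(x)=\frac{L\rho^2}{c_1}H_i(x/\rho),\qquad\rho=\frac{2c_1\sqrt\eps}L,\qquad N=\Big\lfloor\frac{LF_0}{48c_1\eps}\Big\rfloor .
\]
Each $f_i$ is $L$-smooth, $f(0)-f^\star\le F_0$, and $\norm{\nabla f(x)}^2\ge4\eps$ if $x_N=0$. We may take $\Lambda=2c_1\sqrt\eps$, so $\chi=\Theta(\delta T_\sigma/T_0)$.

\paragraph{Convex class.} We use a chain with bounded slopes, in the spirit of \citet{woodworth2021}. Let $\eta(u)=u^2/2$ for $|u|\le1$ and $\eta(u)=|u|-1/2$ otherwise. Take $\varphi_1=-x_1$ and $\varphi_j=\eta(x_{j-1}-x_j)$ for $2\le j\le N+1$. With $u_j=x_{j-1}-x_j$,
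\[
H(x)=\sum_{j=2}^{N+1}\big(\eta(u_j)-u_j\big).
\]
Each summand is at least $-1/2$, with equality at $u_j=1$, and vanishes at $u_j=0$. So $\min H=-N/2$, attained at a point of squared norm at most $N^3$, whereas $H(x)\ge-N/4$ if $\prog(x)\le N/2$. Each $H_i$ is convex and $6$-smooth, with $\norm{\nabla H_i}_\infty\le3$. Put
\[
f_i(x)=\frac{L\rho^2}6H_i(x/\rho),\qquad\rho^2=\frac{R_0}{N^3},\qquad N=\Big\lfloor\sqrt{\frac{LR_0}{96\eps}}\Big\rfloor .
\]
If $\prog(x)\le N/2$, then $f(x)-f^\star\ge LR_0/(24N^2)\ge4\eps$. We may take $\Lambda=L\rho/2$, so $\chi=4\delta\sigma^2N^3/(L^2R_0)=\Theta(\delta T_\sigma/T_0)$.

\paragraph{Strongly convex class.} We use the quadratic of \citet{nesterov2004}. Let $\kappa=2L/(3\mu)\ge4$ and $r=(\sqrt\kappa-1)/(\sqrt\kappa+1)$. Take $\varphi_1=x_1^2-2x_1$, $\varphi_j=(x_{j-1}-x_j)^2$ for $2\le j\le N$, and $\varphi_{N+1}=(1-r)x_N^2$. The functions
\[
f_i(x)=\frac{\mu(\kappa-1)\rho^2}8H_i(x/\rho)+\frac\mu2\norm x^2
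\]
form a split chain and are $L$-smooth and $\mu$-strongly convex. The optimality conditions give $x_j^\star=\rho r^j$, and we choose $\rho$ so that $\norm{x^\star}^2=R_0$. Let $N=2k$. If $\prog(x)\le k$, then
\[
f(x)-f^\star\ge\frac\mu2\sum_{j>k}(x_j^\star)^2\ge\frac\mu4r^{2k}R_0 .
\]
This is at least $4\eps$ for $k=\lfloor\log(\mu R_0/(16\eps))/(2\log(1/r))\rfloor=\Theta(T_0)$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The assumption on $\eps$ ensures $N\ge8$. If $P_T+1\le N/2$ with probability at least $1/2$, the expected error is at least $2\eps$. For a method of accuracy $\eps$, Lemma~\ref{lem:erasure} therefore forces $2+2\delta T>N/2$, which proves (a). In the nonconvex and convex classes, Lemma~\ref{lem:hide} forces $2+15\delta T/\log(2+\chi)>N/2$, which proves (b).
\end{proof}

\subsection{The matching span method}

\begin{proof}[Proof of Corollary~\ref{cor:span}]
Let $B=\lceil\delta^{-1}\log(2+\delta T_\sigma/T_0)\rceil$. Replace the oracle by the mean of $B$ calls. Replace the compressor by the repeated compression of \citet{huang2022}: set $r_0=z$ and $r_{k+1}=r_k-\cC_i(r_k)$, and return $z-r_B$, which is a sum of $B$ messages. The new oracle has variance at most $\sigma^2/B$, and the new compressor is $\delta'$-contractive with $\delta'=1-\exp(-\delta B)\ge1/2$.

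Run \alg{EC-Slow} with these ingredients. It is a span method, and one iteration takes at most $2B$ rounds. Now $\nu^2=\exp(-\delta B)\sigma^2/B$. In the nonconvex class use Theorem~\ref{thm:slow} together with $\nu\eps^{-3/2}\le\nu^2\eps^{-2}+\eps^{-1}$. In the other two classes use Theorem~\ref{thm:acc}. In each case the number of iterations is
\[
\cO\Big(T_0+\frac{T_\sigma}B\Big(\frac1n+\exp(-\delta B)\Big)\Big).
\]
Multiplying by $2B$ and using $T_\sigma\exp(-\delta B)\le T_0/\delta$ gives the claim.
\end{proof}

\end{document}
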